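\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\Hel}{\mathrm{Hel}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{The minimax risk of linear functionals\\ in blind spherical deconvolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the minimax risk for estimating a linear functional of a function on the sphere, such as its value at a point or its mass on a region, when both the blurred signal and the blurring operator are observed in Gaussian noise. The answer is an explicit non-asymptotic formula, sharp up to constant factors in the risk and in the operator noise level $\de$. It holds for every functional, every decay of the kernel and every smoothness ellipsoid. It shows that the frequencies at which the operator is drowned in noise still carry information. For ordinary smooth kernels, when the operator noise dominates, the exact non-parametric rate is $(\de/|\log\de|)^\theta$ under the assumption of Vareschi \cite{V}. Under the two-sided assumption of \cite{DHPV} it is $\de^\theta|\log\de|^{1/8}\exp(-c\sqrt{|\log\de|})$. Both $\theta$ and $c$ are explicit. The first of these rates is also the exact sup-norm rate on Sobolev balls.
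\end{abstract}

\section{Introduction}

\subsection{Statistical framework}

A function $f$ on the sphere $\Sph^d$, $d\ge2$, is blurred by a convolution operator
\[
Kf(\omega)=\int_{\mathcal{SO}_{d+1}}f(\varrho^{-1}\omega)\,h(d\varrho).
\]
Neither $Kf$ nor $K$ is available exactly. The data are
\begin{equation}\label{model}
g_\ep=Kf+\ep\dot W,\qquad K_\de=K+\de\dot B,
\end{equation}
with independent Gaussian noises which are specified in Part \ref{harmonic}. This is the blind deconvolution model of Delattre, Hoffmann, Picard and Vareschi \cite{DHPV} and of Vareschi \cite{V}. It is motivated by the arrival directions of cosmic rays, recorded by an imperfectly calibrated device. The questions asked of such data are often local. How high is the density in the direction of a candidate source? What part of the flux comes from a given region of the sky? Both quantities are linear functionals $T(f)$. Our aim is to find the best accuracy with which any such functional can be estimated from \eqref{model}.

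\subsection*{Case of a known operator}

For $\de=0$, the recovery of $f$ was studied with spherical harmonics in \cite{HHK,KK} and with needlets in \cite{KPP}. Linear functionals are covered by the theory of Ibragimov and Khasminskii \cite{IK} and Donoho \cite{D}. Over a convex class, linear estimators are optimal up to a constant, two hypotheses suffice for the lower bound, and the risk is a modulus of continuity. This theory does not apply when $\de>0$, because $T(f)$ is then a nonlinear function of the mean $(Kf,K)$ of the data.

\subsection*{Case of an unknown operator: truncated inversion}

The procedures of \cite{EK,CH,HR,DHPV,V} share one principle. They invert $K_\de$ on the frequencies where its smallest singular value exceeds the norm of the noise, and they discard the other frequencies. Breunig and Johannes \cite{BJ} use the same principle for linear functionals in instrumental regression.

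On $\Sph^2$, suppose that the singular values of $K$ at degree $l$ are all of order $l^{-\nu}$ and that $f$ has Sobolev smoothness $s$. For the $L^2$ loss, \cite{DHPV} shows that truncated inversion is then minimax up to logarithms. Vareschi \cite{V} constrains only the smallest singular value. In sup-norm he obtains the term $\de^{(s-1)/(s+\nu-1/2)}$, up to logarithms, and he leaves the optimality of his rates in $\de$ open. We know of no published minimax result for linear functionals in this model.

We prove that, for linear functionals, information does not stop where the noise overtakes the operator. Beyond that point Lipschitz stability is replaced by H\"older stability, with an exponent that deteriorates gradually. Theorem \ref{main} turns this into a formula for the minimax risk. As an example, take $T(f)=f(\omega_0)$ on $\Sph^2$, with $\ep=0$ and $1<s<\nu+3/2$, and put $\theta=(s-1)/(\nu+1/2)$. Up to constant factors, the minimax risk on the class of \cite{V} is
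\[
\Big(\frac{\de}{|\log\de|}\Big)^{\theta}.
\]
If in addition the singular values at each degree are confined to a known interval with endpoint ratio $\kappa>1$, as in \cite{DHPV}, it is
\[
\de^{\theta}\,|\log\de|^{1/8}\exp\Big(-\frac{\sqrt{2a(s-1)|\log\de|}}{\nu+1/2}\Big),\qquad a=\log\frac{\kappa+1}{\kappa-1}.
\]
All assumptions are of polynomial type, yet the second rate is not a product of powers of $\de$ and $|\log\de|$. It also depends on the constants that define the class.

Several ingredients come from other problems. The combination of polynomial approximation with lower bounds based on two mixtures goes back to Lepski, Nemirovski and Spokoiny \cite{LNS}, and it gives logarithmic gains in \cite{JVHW,WY}. Kong and Valiant \cite{KV} estimate polynomials of an unknown covariance matrix in place of its inverse, and the higher order corrections of \cite{RLTV} are related. Removing bias by adding imaginary noise is due to Stefanski \cite{St}. The link between Chebyshev approximation and inverses of band matrices is that of Demko, Moss and Smith \cite{DMS}. The main new step is the lower bound. It hides a long weighted path inside the operator, under a prior designed to make the likelihood a Gaussian integral.

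\subsection{Harmonic analysis and the blockwise model}\label{harmonic}

Let $\mathbb H_l$ be the space of spherical harmonics of degree $l$. Its dimension is $n_l\asymp l^{d-1}$, with $n_l=2l+1$ on $\Sph^2$. Convolution operators leave every $\mathbb H_l$ invariant \cite{HHK}. In real orthonormal bases, \eqref{model} means, as in \cite{DHPV,V},
\begin{equation}\label{blocks}
g^l_\ep=K^lf^l+\ep\dot W^l,\qquad K^l_\de=K^l+\de\dot B^l,\qquad l\ge1.
\end{equation}
Here $f^l\in\R^{n_l}$, $K^l\in\R^{n_l\times n_l}$, and all entries of the $\dot W^l$ and $\dot B^l$ are independent standard normal variables. We take $\ep\ge0$ and $\de>0$. We leave out degree $0$, which is known for a density. Theorem \ref{main} uses only \eqref{blocks} and the inequality $n_l\ge l+1$, so it applies to any blockwise model with such dimensions.

Given positive numbers $r_l$ and vectors $u^l\in\R^{n_l}$, set
\[
\mathcal F=\Big\{f:\sum_l\frac{|f^l|^2}{r_l^2}\le1\Big\},\qquad T(f)=\sum_l\langle u^l,f^l\rangle,\qquad u_l=|u^l|,\qquad w_l=u_lr_l .
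\]
We assume only that $\sum_lw_l^2<\infty$, which says that $T$ is bounded on $\mathcal F$.

We write $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_\HS$ for the Euclidean, operator and Hilbert--Schmidt norms, and $[\xi]_p=(\E|\xi|^p)^{1/p}$. The transpose $Z^\top$ never involves conjugation. The letters $c,C$ denote positive constants that may change from line to line.

\section{Polynomial inversion}

\subsection{Gaussian tools}

If $B$ is an $n\times n$ matrix of independent standard normal variables, then \cite{DS}
\begin{equation}\label{norm}
\PP(\|B\|>2\sqrt n+t)\le e^{-t^2/2},\qquad [\,\|B\|\,]_p\le C(\sqrt n+\sqrt p).
\end{equation}
If $\xi$ is an integrable, locally Lipschitz function of a standard Gaussian vector and $p\ge2$, then \cite{P}
\begin{equation}\label{poincare}
[\xi-\E\xi]_p\le C\sqrt p\,[\,|\nabla\xi|\,]_p .
\end{equation}
Let $\Gamma$ be a complex matrix whose entries have i.i.d.\ centred normal real and imaginary parts. Then $e^{i\varphi}\Gamma$ has the law of $\Gamma$. A homogeneous polynomial of positive degree in the entries of $\Gamma$ therefore has mean zero, also on any event $\{\|\Gamma\|\le t\}$. In particular, for every polynomial $\Pi$ in the entries,
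\begin{equation}\label{phase}
\E\,\Pi(K+\tau\Gamma)=\Pi(K).
\end{equation}
Finally, $\Hel^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2$ is subadditive over products. It is at most the Kullback divergence, and it satisfies $\mathrm{TV}^2\le\Hel^2\le2\,\mathrm{TV}$.

\subsection{Chebyshev polynomials}

For $0<\lambda_-<\lambda_+$ put $q=(\lambda_+-\lambda_-)/(\lambda_++\lambda_-)$. With $\mathsf T_m$ the Chebyshev polynomial of degree $m$, define
\[
Q_m(x)=\mathsf T_m\Big(\frac{\lambda_+^2+\lambda_-^2-2x}{\lambda_+^2-\lambda_-^2}\Big)\Big/\mathsf T_m\Big(\frac{\lambda_+^2+\lambda_-^2}{\lambda_+^2-\lambda_-^2}\Big),\qquad
\Psi_m(x)=\frac{1-Q_m(x)}x=\sum_{j=1}^m\psi_jx^{j-1}.
\]
The denominator of $Q_m$ equals $(q^m+q^{-m})/2$, and $|Q_m|\le1$ on $[0,\lambda_+^2]$. The coefficients of a polynomial of degree $m$ bounded by $1$ on $[0,1]$ have absolute sum at most $C^m$. Hence
\begin{equation}\label{cheb}
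\sup_{[\lambda_-^2,\lambda_+^2]}|Q_m|\le2q^m,\qquad\sum_{j=1}^m|\psi_j|\lambda_+^{2j}\le C^m .
\end{equation}

\subsection{Weighted paths}

The following matrices exhibit the same factor $q^m$, and will serve for the lower bound. Fix $q_0\in(0,1)$. Let $q\in[q_0,1)$ and $\lambda>0$, put $\lambda_\pm=\lambda(1\pm q)$ and $\lambda_0=\lambda\sqrt{1-q}$, and suppose $\lambda_-\ge1$. For $m\ge1$ and $\ell=2m+1$, let $A$ be the symmetric tridiagonal matrix indexed by $0,\dots,\ell$, with zero diagonal and
\[
A_{01}=\lambda_0,\qquad A_{i,i+1}=-q\lambda\quad(i\text{ odd}),\qquad A_{i,i+1}=\lambda\quad(i\ge2\text{ even}).
\]
Let $e_\ell$ be the last coordinate vector. The norm
\[
\|F\|_*=\sum_{j\in\mathbb Z}(2/q_0)^{|j|}\max_i|F_{i,i+j}|
\]
is submultiplicative and dominates $\|F\|$.

\begin{lemma}\label{path}
\textup{(i)} The singular values of $A$ lie in $[\lambda_-,\lambda_+]$, and $\lambda_0|A^{-1}e_\ell|\le\sqrt2$.

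\textup{(ii)} There are $c,C$ depending only on $q_0$ with the following property. If $F$ is real, its row and column of index $0$ vanish, and $\|F\|_*\le c$, then
\[
\lambda_0\big((A+F)^{-1}\big)_{0\ell}\ge q^m\exp(-Cm\|F\|_*/\lambda).
\]
\end{lemma}

\begin{proof}
(i) The matrix $A$ exchanges even and odd indices. Its singular values are those of the map $J$ on $\R^{m+1}$ given by
\[
(Jz)_0=\lambda_0z_0-q\lambda z_1,\qquad(Jz)_j=\lambda(z_j-qz_{j+1})\quad(1\le j\le m),\qquad z_{m+1}=0 .
\]
Clearly $\|J\|\le\lambda_+$. Summing the inequality $(x-qy)^2\ge(1-q)(x^2-qy^2)$ over the rows gives $|Jz|^2\ge\lambda_-^2|z|^2$. The vector $A^{-1}e_\ell$ is carried by the even indices. Its entries are $z_0=q^m/\lambda_0$ and $z_j=q^{m-j}/\lambda$ for $j\ge1$, so $|z|^2\le2/\lambda_0^2$.

(ii) Let $A_1$ be $A$ with $\lambda_0$ replaced by $\lambda$. Then $A+F=\Delta(A_1+F)\Delta$ with $\Delta=\diag(\lambda_0/\lambda,1,\dots,1)$. Let $A_1'$ and $F'$ be obtained by deleting row $\ell$ and column $0$. Cramer's rule gives
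\[
\frac{((A+F)^{-1})_{0\ell}}{q^m/\lambda_0}=\frac{\det(I+(A_1')^{-1}F')}{\det(I+A_1^{-1}F)}.
\]
The diagonal entries of $A_1'$ have modulus at least $q\lambda$. Its other nonzero entries are in positions $(i,i-2)$ and have modulus at most $\lambda$. With $D=\diag((2/q_0)^i)$ we get
\[
\|(D^{-1}A_1'D)^{-1}\|\le2/(q\lambda),\qquad\|D^{-1}F'D\|\le C\|F\|_* .
\]
So the eigenvalues of $(A_1')^{-1}F'$ have modulus at most $C\|F\|_*/\lambda\le1/2$, and the numerator is at least $\exp(-Cm\|F\|_*/\lambda)$.

The denominator is positive, because $\|A_1^{-1}\|\le1$. In each row of $A_1^{-1}$ the nonzero entries are distinct terms of the sequence $(q^j/\lambda)_{j\ge0}$. They are thus at most $1/\lambda$, and the sum of their squares is at most $1/\lambda$. For $U=A_1^{-1}F$ it follows that
\[
\det(I+U)=\det(I+U+U^\top+U^\top U)^{1/2}\le\exp\big(\tr U+\tfrac12\|U\|_\HS^2\big)\le\exp(Cm\|F\|_*/\lambda).\qedhere
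\]
\end{proof}

\section{Estimation procedure}

The strength of the blur is described by an arbitrary positive sequence $(\mu_l)$ and a number $\kappa\in(1,\infty]$.

\begin{assumption}[Singular values of $K$]\label{ass}
For every $l\ge1$, the singular values of $K^l$ are at least $\mu_l$ and at most $\kappa\mu_l$. We denote this class of operators by $\mathcal K$.
\end{assumption}

The class of \cite{DHPV} has $\mu_l\asymp l^{-\nu}$ and $\kappa<\infty$. The class of \cite{V} has $\mu_l\asymp l^{-\nu}$ and $\kappa=\infty$, and it also bounds the smallest singular value from above. Our lower bounds use only operators whose smallest singular value at degree $l$ equals $\mu_l$, so this additional condition changes nothing. Like these two classes, $\mathcal K$ does not require the kernel to be positive. The quantity of interest is
\[
\mathcal M(\ep,\de)=\inf_{\widehat T}\ \sup_{f\in\mathcal F,\,K\in\mathcal K}\E|\widehat T-T(f)| .
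\]

Put
\[
\sigma_l=\ep/\mu_l,\qquad\tau_l=\de/\mu_l,\qquad\rho_l=\tau_l\sqrt{n_l}.
\]
By \eqref{norm}, $\rho_l$ compares the norm of the operator noise with $\mu_l$. Truncated inversion stops at $\rho_l\approx1$. Define the stability exponent
\begin{equation}\label{gamma}
\gamma_\kappa(\rho)=\begin{cases}1\vee\dfrac{2\log\rho}{a}&\text{if }\kappa<\infty,\text{ where }a=\log\dfrac{\kappa+1}{\kappa-1},\\[2mm]1\vee\rho&\text{if }\kappa=\infty.\end{cases}
\end{equation}
For $R>0$, the numbers $b\in[0,1]$ such that
\begin{equation}\label{bl}
b^{\gamma_\kappa(\rho_l)}\le\frac{\sigma_l}{r_l}+\frac{\tau_lw_l}{R}\,b
\end{equation}
form an interval $[0,b_l(R)]$, as one sees by dividing by $b$. One may think of $b_l(R)$ as the fraction of the contribution of degree $l$ that cannot be recovered. It is nonincreasing in $R$. The \emph{critical radius} is
\begin{equation}\label{critical}
\mathcal R(\ep,\de)=\inf\Big\{R>0:\ \sum_lw_l^2\,b_l(R)^2\le R^2\Big\}.
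\end{equation}
For $\de=0$ this reduces to the classical known-operator rate
\[
\mathcal R_0(\ep)=\Big(\sum_lu_l^2\,(r_l\wedge\sigma_l)^2\Big)^{1/2}.
\]

\subsection{Main procedure}\label{procedure}

We first treat one degree. Divide \eqref{blocks} by $\mu_l$ and drop the index. The data become
\begin{equation}\label{one}
g=Kf+\sigma W,\qquad Y=K+\tau B,\qquad\rho=\tau\sqrt n,
\end{equation}
where $n\ge2$, $\|K^{-1}\|\le1$ and $\|K\|\le\kappa$. Draw two further independent standard Gaussian matrices $B',B''$ and set
\[
Y'=Y-\tau B',\qquad Z=Y+\tau B'+i\sqrt2\,\tau B''=K+\tau\Gamma .
\]
Then $Y'$ and $\Gamma$ are independent, and \eqref{phase} applies to $\Gamma$. Given a target relative bias $b\in(0,1]$, we estimate $f$ by $\widehat f=\re(Sg)$, where $S$ is defined as follows.

\begin{itemize}
\item[(a)] If $\rho\le1/20$, let $S=Z^{-1}\mathbf 1_{\{\|Z^{-1}\|\le2\}}$.
\item[(b)] If $\rho>1/20$, let
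\[
S=\Psi_m(Z^\top P^2Z)\,Z^\top P^2,\qquad m=\Big\lfloor\frac{\log(1/b)}{\log(1/q)}\Big\rfloor .
\]
For $\kappa<\infty$ we take $P=I$ and $[\lambda_-,\lambda_+]=[1,\kappa]$. For $\kappa=\infty$ we take
\[
t=1+5\rho,\qquad P=(I+t^{-2}Y'Y'^\top)^{-1/2},\qquad[\lambda_-,\lambda_+]=[1/3,\,2t].
\]
\end{itemize}
In case (b) the noisy operator is not inverted. The matrix $P$ damps the singular values of $K$ that are large enough to be seen through the noise.

Now fix $p\ge2$, and let $C_0\ge1$ be the constant of Lemma \ref{upper}. Take $R>\mathcal R(\ep,C_0\de)$, compute $b_l(R)$ at the noise levels $(\ep,C_0\de)$, and put
\begin{equation}\label{tuning}
b_l=1\wedge\Big(b_l(R)\vee\frac R{n_lw_l}\Big).
\end{equation}
Let $\widehat f^l$ be the above estimator with $b=b_l$ if $b_l<1$, and let $\widehat f^l=0$ otherwise. The estimator of $T(f)$ is
\[
\widehat T=\sum_l\langle u^l,\widehat f^l\rangle .
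\]
Averaging over $B',B''$ removes the randomization without increasing the risk.

\begin{theorem}\label{main}
Let $\kappa\in(1,\infty]$. There are $c,C>0$ depending only on $\kappa$ such that, for all dimensions $n_l\ge l+1$, all sequences $(\mu_l)$, $(r_l)$, $(u^l)$ as above, and all $\ep\ge0$, $\de>0$,
\[
c\,\mathcal R(\ep,c\de)\ \le\ \mathcal M(\ep,\de)\ \le\ C\,\mathcal R(\ep,C\de).
\]
Moreover, $[\widehat T-T(f)]_p\le C(\kappa,p)R$ for all $f\in\mathcal F$ and $K\in\mathcal K$.
\end{theorem}

No regularity of the sequences is required. Supersmooth kernels, kernels with irregular decay and analytic signals are all covered.

The case of a single block is of independent interest. Suppose that we want one coordinate of the solution of $Kf=g$, where $|f|\le1$, $g$ is known, and the $n\times n$ matrix $K$ is observed with noise $\tau$ per entry. The critical radius is then $(\tau\wedge1)^{1/\gamma_\kappa(\tau\sqrt n)}$. Let $n\to\infty$. Under the sole condition $\|K^{-1}\|\le1$, the minimax risk tends to zero if and only if $\tau\sqrt n=o(\log n)$. If also $\|K\|\le\kappa<\infty$, it tends to zero if and only if $\tau\le n^{-1/2+o(1)}$.

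\subsection{Study of ordinary smooth kernels}

We return to $\Sph^d$. Let $\mu_l\asymp l^{-\nu}$ with $\nu\ge0$, and let $r_l\asymp l^{-s}$ with $s>0$, so that $\mathcal F$ is a Sobolev ball. We say that $T$ has order $\alpha$ if
\begin{equation}\label{order}
u_l\lesssim l^{-\alpha-1/2},\qquad\sum_{N\le l<2N}u_l^2\gtrsim N^{-2\alpha}\quad\text{for large }N .
\end{equation}
Evaluation at a point has order $-d/2$, by the addition formula. The mass of a cap of $\Sph^2$ has order $1/2$, by the asymptotics of Legendre polynomials. For $\alpha>-s$, the known-operator rate $\mathcal R_0(\ep)$ is of order $\ep$, $\ep\sqrt{|\log\ep|}$ or $\ep^{(s+\alpha)/(s+\nu)}$, according as $\alpha>\nu$, $\alpha=\nu$ or $\alpha<\nu$. Put
\[
\bar\nu=\nu+\frac{d-1}2,\qquad\theta=\frac{s+\alpha}{\bar\nu},\qquad L=\de^{-1/\bar\nu},
\]
\[
\zeta=\ep L^{s+\nu}+L^{-d/2},\qquad\Lambda=1\vee\log(1/\zeta).
\]
Thus $L$ is the degree at which the noise overtakes the operator.

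\begin{theorem}\label{rates}
Let $T$ have order $\alpha>-s$. Uniformly over $\ep\in[0,1/2]$ and small $\de>0$,
\[
\mathcal M(\ep,\de)\asymp\mathcal R_0(\ep)+\de+\de^\theta\,\Phi(\Lambda),\qquad
\Phi(x)=\begin{cases}x^{1/8}\exp(-\sqrt{2a\theta x})&\text{if }\kappa<\infty,\\ x^{-\theta}&\text{if }\kappa=\infty.\end{cases}
\]
\end{theorem}

\begin{theorem}\label{sup}
Let $\kappa=\infty$, $0<s-d/2<\bar\nu$ and $\chi>(s+\nu)/\bar\nu$. For small $\de$ and $\ep\le\de^\chi$,
\[
\inf_{\widehat f}\ \sup_{f\in\mathcal F,\,K\in\mathcal K}\E\|\widehat f-f\|_\infty\asymp\Big(\frac\de{|\log\de|}\Big)^{(s-d/2)/\bar\nu}.
\]
\end{theorem}

For $d=2$, Theorem \ref{sup} gives the exact order of the risk bounded in \cite[Theorem 3.3]{V}, on Sobolev balls and in the regime where the operator noise dominates.

An estimator of $T(f)$ that ignores the degrees beyond a fixed multiple of $L$ has maximal risk at least of order $\de^\theta$. When $\theta<1$ and $\ep=0$, it therefore loses an unbounded factor. If $\kappa<\infty$, this factor exceeds every power of $|\log\de|$.

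Theorem \ref{rates} also shows that, for $\ep=0$, the parametric rate $\de$ is attainable if and only if $s+\alpha\ge\nu+(d-1)/2$. The Cram\'er--Rao bound is $\de^2\sum_l|((K^l)^{-1})^\top u^l|^2|f^l|^2$, which is uniformly $O(\de^2)$ as soon as $s+\alpha\ge\nu-1/2$. In a range of smoothness of length $d/2$, the information bound is thus finite but gives the wrong rate, as in the examples of Ritov and Bickel \cite{RB}.

Our estimator is tuned with $(\mu_l)$, $(r_l)$ and $\kappa$. We do not address adaptation to these parameters, and we have not optimized the numerical constants.

\section{Proof of Theorems \ref{main}, \ref{rates} and \ref{sup}}

\subsection*{Preliminary lemmas}

We first bound the error of the estimator in the one-block model \eqref{one}.

\begin{lemma}\label{upper}
There are $C_0\ge1$ and $C$, depending only on $\kappa$ and $p$, with the following property. Let $\gamma=\gamma_\kappa(C_0\rho)$, and let $b\in(0,1]$ satisfy $b^\gamma\ge\tau/n$. Then, for every unit vector $u$,
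\[
|\E\widehat f-f|\le Cb|f|,\qquad[\langle u,\widehat f-f\rangle]_p\le Cb|f|+C(\sigma+\tau|f|)\,b^{1-\gamma}.
\]
\end{lemma}

\begin{proof}
Since $S$ is independent of $W$, the term $\sigma\re(u^\top SW)$ is centred, with $[\cdot]_p$ at most $C\sigma[\,\|S\|\,]_p$. It remains to bound $\|S\|$ and to study $\xi=\re(u^\top SKf)$.

\emph{Case} (a). Here $\|S\|\le2$. Since $SK=SZ-\tau S\Gamma$, we have $|\xi|\le(1+2\tau\|\Gamma\|)|f|$. Let $\Omega=\{\tau\|\Gamma\|\le1/2\}$. By \eqref{norm} and $\rho\le1/20$, we have $\PP(\Omega^c)\le2e^{-c/\tau^2}$. On $\Omega$,
\[
SK=\sum_{j\ge0}(-\tau K^{-1}\Gamma)^j,\qquad\text{so that}\qquad\E(\xi\mathbf 1_\Omega)=\langle u,f\rangle\PP(\Omega).
\]
On the convex set $\Omega$ we have $\|Z^{-1}\|\le2$ and $\|Z^{-1}K\|\le2$. So $\xi$ is a $4\tau|f|$-Lipschitz function of $\Gamma$ there, for the Hilbert--Schmidt norm. Extend it to a function $\tilde\xi$ on the whole space with the same Lipschitz constant. Then $|\tilde\xi|\le(1+4\tau\|\Gamma\|_\HS)|f|$, and $[\tilde\xi-\E\tilde\xi]_p\le C\tau|f|$ by \eqref{poincare}. As $n\le\tau^{-2}$, the Cauchy--Schwarz inequality gives
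\[
\big[(|f|+|\xi|+|\tilde\xi|)\mathbf 1_{\Omega^c}\big]_p\le C|f|\tau^{-1}e^{-c/\tau^2}\le C|f|\tau^3\le C|f|\tau/n\le Cb|f|.
\]
Both assertions follow, since $b^{1-\gamma}\ge1$.

\emph{Case} (b). We first check that the singular values of $PK$ lie in $[\lambda_-,\lambda_+]$ outside an event of probability at most $e^{-n/2}$. Only $\kappa=\infty$ needs an argument. We always have $\|P\|\le1$ and $\|PK\|\le t+\|Y'-K\|$. By \eqref{norm}, $\|Y'-K\|\le t$ with probability at least $1-e^{-n/2}$. In that case $\|PK\|\le2t$ and, in the order of symmetric matrices,
\[
P^{-2}\le3I+2t^{-2}KK^\top\le5KK^\top .
\]
This gives $\|(PK)^{-1}\|\le\sqrt5\le3$.

For every $\kappa$ we have $q\ge c$, so $q^m\le Cb$. The case $m=0$ is now trivial, and we suppose $m\ge1$. We have
\begin{equation}\label{degree}
m\le a^{-1}\log(1/b)\quad(\kappa<\infty),\qquad m\le3t\log(1/b)\le75\rho\log(1/b)\quad(\kappa=\infty).
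\end{equation}
Moreover $\gamma\log(1/b)\le\log(n/\tau)\le\log(20n^{3/2})$. Thus $m\le C\log n$ as soon as $C_0\ge75$, with $C$ independent of $C_0$.

Put $N=1+(\|PK\|+\tau\|\Gamma\|)/\lambda_+$. By \eqref{norm} and $m\le C\log n$, we have $[N^{2m}]_{2p}\le E_m$, where
\[
E_m=(C\rho)^{2m}\quad(\kappa<\infty),\qquad E_m=C^m\quad(\kappa=\infty).
\]
The matrix $S$ is a combination, with coefficients $\psi_j$, of products of $2j-1$ factors $PZ$ or $(PZ)^\top$, followed by $P$. Using \eqref{cheb} and differentiating each factor in turn, we get
\[
\|S\|\le C^mN^{2m},\qquad|\nabla_\Gamma\xi|\le\tau|f|\,C^mN^{2m}.
\]
Applying \eqref{poincare} conditionally on $P$ yields
\[
\big[\langle u,\widehat f\rangle-\E(\xi\mid P)\big]_p\le(\sigma+\tau|f|)\,C^mE_m\le(\sigma+\tau|f|)\,b^{1-\gamma}.
\]
The last step follows from \eqref{degree} and \eqref{gamma} when $C_0$ is large enough.

Finally, \eqref{phase} gives $\E(\xi\mid P)-\langle u,f\rangle=-u^\top Q_m(K^\top P^2K)f$. Outside the exceptional event this is at most $2q^m|f|\le Cb|f|$ in modulus. The exceptional event occurs only for $\kappa=\infty$. On it we use $\|Q_m(K^\top P^2K)\|\le C^mN^{2m}$. Its contribution to $[\cdot]_p$ is at most
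\[
C^me^{-n/(4p)}|f|\le Cn^{-3/2}|f|\le Cb|f|.\qedhere
\]
\end{proof}

The next lemma is the core of the lower bound. It says that the information about a sign decays geometrically along a chain of hidden vectors.

\begin{lemma}\label{chain}
Let $k\ge2$, $n\ge1$ and $0<\eta\le1/20$. Let $M$ be a symmetric tridiagonal $k\times k$ matrix and let $h_1,h_2\in\R$, with $\|M\|,|h_1|,|h_2|\le\eta$. For $X=(X_1,\dots,X_k)\in\R^{n\times k}$, consider the observations
\begin{equation}\label{chainobs}
U=n^{-1/2}XMX^\top+B,\qquad y_1=h_1X_1+W_1,\qquad y_2=\pm h_2X_k+W_2,
\end{equation}
with independent standard Gaussian noises. Let $\mathcal G$ be the set of $X$ such that $\|X^\top X/n-\bar G\|\le n^{-1/4}$ for some symmetric $\bar G$ satisfying
\begin{equation}\label{Gbar}
\|\bar G-I\|\le20\eta,\qquad|(\bar G-I)_{ij}|\le2(10\eta)^{1\vee|i-j|}.
\end{equation}
There are absolute constants $c,C$ such that, if $k\le c\sqrt n$, there is a prior on $\mathcal G$ under which the two laws of $(U,y_1,y_2)$ satisfy
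\[
\Hel^2\le Cnh_2^2(10\eta)^{2k}+Ce^{-c\sqrt n}.
\]
\end{lemma}

\begin{proof}
Consider the measure on $(X,U,y_1,y_2)$ with Lebesgue density
\[
\exp\Big\{-\tfrac12\big(\|X\|_\HS^2+\|U\|_\HS^2+|y_1|^2+|y_2|^2\big)+\frac{\tr(U^\top XMX^\top)}{\sqrt n}+h_1\langle y_1,X_1\rangle\pm h_2\langle y_2,X_k\rangle\Big\}.
\]
It need not be finite, and we truncate it in two ways. Let $P_\pm$ be its normalized restriction to $\{X\in\mathcal G\}$. Let $\tilde P_\pm$ be its normalized restriction to $\mathcal U=\{\|U\|\le4\sqrt n\}$. The set $\mathcal G$ is compact, and \eqref{Gprob} below shows that it has positive measure.

Under $P_\pm$, completing the squares shows that the conditional law of $(U,y_1,y_2)$ given $X$ is exactly \eqref{chainobs}. The law of $X$ does not depend on the sign. This law is our prior. On $\mathcal G$ we have $\|X\|^2\le3n$, so \eqref{norm} gives $P_\pm(\mathcal U^c)\le e^{-n/2}$.

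Under $\tilde P_\pm$, given $U$, the vector $(y_1,X_1,\dots,X_k,y_2)$ is centred Gaussian with precision matrix $I-H$. Here $H$ is block tridiagonal, with $n\times n$ blocks indexed by $0,\dots,k+1$. Its central part is $M\otimes(U+U^\top)/\sqrt n$. Its other nonzero blocks are $H_{01}=h_1I$, $H_{k,k+1}=\pm h_2I$ and their transposes. Thus $\|H\|\le10\eta\le1/2$, and $\tilde P_\pm$ is well defined. The covariance $\Sigma=\sum_{j\ge0}H^j$ satisfies
\begin{equation}\label{Sigma}
\|\Sigma-I\|\le20\eta,\qquad\|(\Sigma-I)_{ij}\|\le2(10\eta)^{1\vee|i-j|},\qquad\|\Sigma_{0,k+1}\|\le2|h_2|(10\eta)^k,
\end{equation}
and its eigenvalues lie in $[2/3,2]$.

The conditional mean $\bar G$ of $X^\top X/n$ has entries $n^{-1}\tr\Sigma_{ij}$, so it satisfies \eqref{Gbar}. For a unit vector $z\in\R^k$, the vector $Xz$ is Gaussian with covariance at most $2I$. Apply Bernstein's inequality to $|Xz|^2$, and take a union bound over a $1/4$-net of cardinality at most $9^k$. This gives, for $k\le c\sqrt n$,
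\begin{equation}\label{Gprob}
\tilde P_\pm(X\notin\mathcal G\mid U)\le2\cdot9^ke^{-c'\sqrt n}\le e^{-c\sqrt n}.
\end{equation}
Conditioned on $\{X\in\mathcal G\}\cap\mathcal U$, the laws $P_\pm$ and $\tilde P_\pm$ coincide. Hence $\mathrm{TV}(P_\pm,\tilde P_\pm)\le Ce^{-c\sqrt n}$.

It remains to compare the laws of $(U,y_1,y_2)$ under $\tilde P_+$ and $\tilde P_-$. The substitution $y_2\mapsto-y_2$ exchanges them. So $U$ has the same law under both. Given $U$, the two centred Gaussian laws of $(y_1,y_2)$ differ only in the sign of the cross-covariance $\Sigma_{0,k+1}$. Call their covariances $\Sigma_+$ and $\Sigma_-$. The sum of the two Kullback divergences is
\[
\tfrac12\tr\big((\Sigma_+-\Sigma_-)(\Sigma_-^{-1}-\Sigma_+^{-1})\big)\le C\|\Sigma_{0,k+1}\|_\HS^2\le Cnh_2^2(10\eta)^{2k},
\]
by \eqref{Sigma}. The triangle inequality for $\Hel$ concludes the proof.
\end{proof}

We can now prove the counterpart of Lemma \ref{upper}.

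\begin{lemma}\label{lower}
There are $c_0\in(0,1]$ and $c>0$, depending only on $\kappa$, with the following property. In model \eqref{one}, let $u$ be a unit vector, $x>0$, $b\in(0,1]$ and $\gamma=\gamma_\kappa(c_0\rho)$. There are two priors on $(K,f)$, indexed by $\pm$, under which
\[
\|K^{-1}\|=1,\qquad\|K\|\le\kappa,\qquad|f|\le x,\qquad\pm\langle u,f\rangle\ge cbx,
\]
and for which the two laws of $(g,Y)$ satisfy
\[
\Hel^2\le\frac18\Big(\frac{x^2b^{2\gamma}}{(\sigma+\tau x)^2}+\frac1{n^2}\Big).
\]
\end{lemma}

\begin{proof}
Dividing $f$, $g$ and $\sigma$ by $x$, we may assume $x=1$. Put $\bar\sigma=\sigma+\tau$, and fix a unit vector $e\perp u$. Large constants $\rho_*$ and $n_*$, depending only on $\kappa$, are chosen below, and we will have $c_0\le1/\rho_*$.

\emph{Step 1: elementary cases.} Let $0<\varphi\le1$. If $\sigma\ge\tau$, take $K=I$ and $f=\pm\varphi u$. If $\sigma<\tau$, take $f=\cos\varphi\,e\pm\sin\varphi\,u$, and let $K$ be the rotation in the plane of $u,e$ that sends $f$ to $e$. In both cases $\pm\langle u,f\rangle\ge\varphi/2$, and the Kullback divergence is at most $16\varphi^2/\bar\sigma^2$. This proves the lemma in three cases:
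\begin{itemize}
\item if $\rho\le\rho_*$, so that $\gamma=1$, take $\varphi=b/12$;
\item if $\bar\sigma\ge n$, take $\varphi=1/12$;
\item if $\rho>\rho_*$ and $n\le n_*$, so that $\bar\sigma^2\ge1/n$, take $\varphi=n_*^{-3/2}/12$.
\end{itemize}
From now on $\rho>\rho_*$, $n>n_*$ and $\bar\sigma<n$. Then $\rho\le n^{3/2}$, and
\[
z:=b^\gamma\vee(\bar\sigma/n)\in[n^{-3/2},1].
\]

\emph{Step 2: the hidden path.} Put $n'=n-2$. Let $\lambda=(\kappa+1)/2$ if $\kappa<\infty$. Let $\lambda=c_1\rho$ if $\kappa=\infty$, where $c_1$ is a small absolute constant. Define
\[
\eta=6\lambda/\rho,\qquad\iota=20\eta+n'^{-1/4},\qquad q=\begin{cases}e^{-a}-2\iota&\text{if }\kappa<\infty,\\1-2/\lambda&\text{if }\kappa=\infty.\end{cases}
\]
Take $q_0=e^{-a}/2$ in the first case and $q_0=1/2$ in the second. By the choice of $c_1$, $\rho_*$ and $n_*$, we may assume that $q\ge q_0$ and that $\eta$ and $\iota$ are below any prescribed constant depending on $\kappa$. Let $A$ be the matrix of Lemma \ref{path} for these $\lambda$ and $q$. Its length $\ell=2m+1$, with $1\le m\le C\log n$, is fixed in Step 4.

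We attach a vector $v_i\in\R^n$ to each index. Let $v_0=u$. If $\sigma\ge\tau$, let $k=\ell$. If $\sigma<\tau$, let $k=\ell-1$ and $v_\ell=e$. The hidden vectors are $v_i=X_i/\sqrt{n'}$ for $1\le i\le k$. They lie in $\{u,e\}^\perp\simeq\R^{n'}$, and $X$ belongs to the set $\mathcal G$ of Lemma \ref{chain} in dimension $n'$. Put $V=(v_0,\dots,v_\ell)$, $G=V^\top V$ and $F=G^{-1}-I$. Then $\|G-I\|\le\iota\le1/3$ and $\|F\|\le1/2$. Define
\[
K=I+V(A-I)V^\top,\qquad f=\tfrac14\lambda_0\,VG^{-1}(A+F)^{-1}e_\ell .
\]

The operator $K$ is the identity on the orthogonal complement of the range of $V$, which is nontrivial. In the orthonormal basis $VG^{-1/2}$ of that range, its matrix is $G^{1/2}AG^{1/2}+I-G$. By Lemma \ref{path}(i), the singular values of this matrix lie between $(1-\iota)\lambda_--\iota$ and $(1+\iota)\lambda_++\iota$. For $\kappa<\infty$ we have $\lambda_-=1+(\kappa+1)\iota$ and $\lambda_+=\kappa-(\kappa+1)\iota$. For $\kappa=\infty$ we have $\lambda_-=2$. In both cases $\|K^{-1}\|=1$ and $\|K\|\le\kappa$.

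Since $KV=V(A+F)G$ and $u^\top V=e_0^\top G$, we have
\[
Kf=\tfrac14\lambda_0v_\ell,\qquad\langle u,f\rangle=\tfrac14\lambda_0\big((A+F)^{-1}\big)_{0\ell}.
\]
Also $\|VG^{-1}\|\le\sqrt{3/2}$ and $\lambda_0|(A+F)^{-1}e_\ell|\le2\sqrt2$, so $|f|\le1$.

Let $\bar G$ be the matrix in the definition of $\mathcal G$, completed by the identity on the indices that are not hidden. Put $\bar F=\bar G^{-1}-I$. By \eqref{Gbar} and the Neumann series, $\|\bar F\|_*\le C\eta$. Moreover $\|F-\bar F\|\le Cn^{-1/4}$. Lemma \ref{path}(ii) for $\bar F$, together with the resolvent identity, gives
\begin{equation}\label{separation}
\langle u,f\rangle\ge\tfrac14\bar q^{\,m}-Cn^{-1/4},\qquad\bar q=qe^{-C\eta/\lambda}.
\end{equation}

\emph{Step 3: the two hypotheses.} The hypothesis $+$ is $(K,f)$. If $\sigma\ge\tau$, the hypothesis $-$ is $(K,-f)$. If $\sigma<\tau$, it is $(\Theta K\Theta,-\Theta f)$, where $\Theta=I-2ee^\top$. In both cases the functional changes sign and the constraints are preserved.

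We now identify the data with \eqref{chainobs}. Let $A^\circ$ be the restriction of $A$ to the indices $1,\dots,k$.
\begin{itemize}
\item The compression of $(Y-I)/\tau$ to $\{u,e\}^\perp$ is $U$, with $M=(A^\circ-I)/(\tau\sqrt{n'})$.
\item The row and the column of $Y$ along $u$ are two independent observations of $\lambda_0v_1$. Their sum is sufficient and gives $y_1$, with $h_1=\sqrt2\lambda_0/(\tau\sqrt{n'})$.
\item If $\sigma\ge\tau$, the vector $g$ gives $y_2$, with $h_2=\lambda_0/(4\sigma\sqrt{n'})$.
\item If $\sigma<\tau$, the mean of $g$ is $\lambda_0e/4$ under both hypotheses. The row and the column of $Y$ along $e$ give $y_2$, with $h_2=\sqrt2\lambda/(\tau\sqrt{n'})$.
\end{itemize}
The rest of the data is independent of $(U,y_1,y_2)$, and its law depends neither on $X$ nor on the sign. We have $\|M\|,|h_1|,|h_2|\le\eta$, $n'h_2^2\le8\lambda^2/\bar\sigma^2$ and $2m\le k\le C\log n$. With the prior of Lemma \ref{chain},
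\[
\Hel^2\le C_2\lambda^2\bar\sigma^{-2}(10\eta)^{4m}+Ce^{-c\sqrt n},
\]
where $C_2$ is an absolute constant.

\emph{Step 4: the length of the path.} Let $m$ be the least positive integer with $C_2\lambda^2(10\eta)^{4m}\le z^2/16$. Then $m\le C\log n$, as required. For $n_*$ large,
\[
\Hel^2\le\frac{z^2}{16\bar\sigma^2}+\frac1{16n^2}\le\frac18\Big(\frac{b^{2\gamma}}{\bar\sigma^2}+\frac1{n^2}\Big).
\]
If $\kappa<\infty$, we have
\[
m\le C+\frac{\log(1/z)}{2\log(c\rho)},\qquad\log(1/\bar q)\le a+C\rho^{-1}+Cn^{-1/4}.
\]
Here $mn^{-1/4}\le C$ and $\log(c\rho)/(1+C/\rho)\ge\log(c\rho)-C$. If $\kappa=\infty$, we have $m\le C\log(\rho/z)$ and $\log(1/\bar q)\le C/\rho$. In both cases it follows that
\[
\bar q^{\,m}\ge c\,z^{1/\gamma'},\qquad\gamma'=\gamma_\kappa(c_3\rho),
\]
with constants $c,c_3$ that do not change when $\rho_*$ and $n_*$ are increased. Increase $\rho_*$ so that $\gamma'\ge12$. Then $z^{1/\gamma'}\ge n^{-1/8}$, and the last term of \eqref{separation} is negligible for $n_*$ large. Finally take $c_0=c_3\wedge\rho_*^{-1}$. Then $\gamma\le\gamma'$, so $\langle u,f\rangle\ge cz^{1/\gamma}\ge cb$.
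\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
\emph{Upper bound.} Put $x_l=|f^l|$ and $\gamma_l=\gamma_\kappa(C_0\rho_l)$. Since $\sum_ln_l^{-2}\le1$, the choice \eqref{tuning} gives $\sum_lw_l^2b_l^2\le2R^2$. If $b_l<1$, then $b_l\ge b_l(R)$ and $b_l(R)<1$. The reverse of \eqref{bl} therefore holds at $b_l$, and so
\begin{equation}\label{reverse}
b_l^{\gamma_l}\ge\frac{\sigma_l}{r_l}+\frac{\tau_lw_lb_l}R\ge\frac{\tau_l}{n_l}.
\end{equation}
Thus Lemma \ref{upper} applies. By the Cauchy--Schwarz inequality, the bias of $\widehat T$ is at most
\[
C\sum_lu_lb_lx_l\le C\Big(\sum_lw_l^2b_l^2\Big)^{1/2}\le CR .
\]
The blocks are independent, so the Marcinkiewicz--Zygmund inequality gives
\begin{equation}\label{MZ}
[\widehat T-\E\widehat T]_p^2\le C\sum_{l:\,b_l<1}u_l^2\Big(b_l^2x_l^2+(\sigma_l^2+\tau_l^2x_l^2)\,b_l^{2-2\gamma_l}\Big).
\end{equation}
By \eqref{reverse}, $u_l\sigma_lb_l^{1-\gamma_l}\le w_lb_l$ and $u_l\tau_lx_lb_l^{1-\gamma_l}\le Rx_l/r_l$. So the right side of \eqref{MZ} is at most $CR^2$. These bounds also show that the series defining $\widehat T$ converges in $L^p(\PP)$. Take $p=2$ and let $R$ decrease to $\mathcal R(\ep,C_0\de)$. Since $\mathcal R$ is nondecreasing in $\de$, the upper bound follows.

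\emph{Lower bound.} Let $0<R<\mathcal R(\ep,c_0\de)$, and compute $b_l(R)$ at the noise levels $(\ep,c_0\de)$. Then $\sum_lw_l^2b_l(R)^2>R^2$. Choose a finite set $\mathcal I$ of degrees with $w_l>0$, and numbers $0<b_l\le b_l(R)$, such that $\sum_{l\in\mathcal I}w_l^2b_l^2=R^2$. Put $x_l=r_lw_lb_l/R$. Then
\[
\sum_{l\in\mathcal I}\frac{x_l^2}{r_l^2}=1,\qquad\sum_{l\in\mathcal I}u_lb_lx_l=R,\qquad b_l^{\gamma_\kappa(c_0\rho_l)}\le\frac{\sigma_l+\tau_lx_l}{r_l}.
\]
For $l\in\mathcal I$, draw $(K^l/\mu_l,f^l)$ independently from the priors of Lemma \ref{lower} with parameters $(u^l/u_l,x_l,b_l)$, using the same sign for all $l$. For $l\notin\mathcal I$, take $K^l=\mu_lI$ and $f^l=0$. The two resulting priors are carried by $\mathcal K\times\mathcal F$. They satisfy $\pm T(f)\ge cR$ and
\[
\Hel^2\le\frac18\sum_{l\in\mathcal I}\Big(\frac{x_l^2}{r_l^2}+\frac1{n_l^2}\Big)\le\frac14 .
\]
The total variation distance is thus at most $1/2$. Under one of the priors, the sign of any estimator is wrong with probability at least $1/4$. Hence $\mathcal M(\ep,\de)\ge cR/4$.
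\end{proof}

\subsection{Proof of Theorem \ref{rates}}

\begin{proof}
Call the announced rate $\mathcal R_1$. Multiplying $\de$ by a constant changes $\Lambda$ by $O(1)$, and $\mathcal R_1$ by a bounded factor. By Theorem \ref{main}, it suffices to show that $\mathcal R(\ep,\de)\asymp\mathcal R_1$.

Write $\beta=s+\alpha$ and $\gamma_l=\gamma_\kappa(\rho_l)$. Then $L^{-\beta}=\de^\theta$ and $\rho_l\asymp(l/L)^{\bar\nu}$. Moreover
\begin{equation}\label{sizes}
\frac{\sigma_l}{r_l}\asymp\ep l^{s+\nu},\qquad\tau_lw_l\lesssim\de\,l^{\nu-\beta-1/2}=\de^\theta L^{-d/2}(l/L)^{\nu-\beta-1/2}.
\end{equation}
Call $l$ regular if $u_l\ge cl^{-\alpha-1/2}$. For $c$ small, \eqref{order} shows that the regular degrees carry a fixed share of $\sum w_l^2$ in every large dyadic range. For them, the second bound in \eqref{sizes} is two-sided.

We need one summation formula. For fixed $A_1,A_2>0$, uniformly in $x\ge0$,
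\begin{equation}\label{sum}
\sum_{l\ge A_1L}w_l^2\exp\Big(-\frac{2x}{\gamma_\kappa(A_2\rho_l)}\Big)\asymp\de^{2\theta}\,\Phi(1\vee x)^2,
\end{equation}
and the same holds for the sum over regular $l$. To see this, group the degrees dyadically and use the monotonicity of $\gamma_\kappa$. The sum then lies between two constant multiples of expressions
\[
\de^{2\theta}\int_{t_0}^\infty\exp\Big(-2\theta t-\frac{2x}{\gamma_\kappa(e^t)}\Big)dt,
\]
with constant values of $t_0$. For bounded $x$ the integral is of order $1$. For large $x$, a bounded range of $t$ contributes only $O(e^{-cx})$. If $\kappa=\infty$, the substitution $v=xe^{-t}$ gives the order $x^{-2\theta}$. If $\kappa<\infty$, the exponent is $-2\theta t-ax/t$. Its maximum is $-2\sqrt{2a\theta x}$, attained at $t=\sqrt{ax/(2\theta)}$, and the second derivative there is of order $x^{-1/2}$. Laplace's method gives the order $x^{1/4}e^{-2\sqrt{2a\theta x}}$. This proves \eqref{sum}.

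\emph{Upper bound.} Let $R=A\mathcal R_1$ with $A\ge1$ large. If $\gamma_l=1$, then $l\lesssim L$. Since $L^{-d/2}\le e^{1-\Lambda}\lesssim\Phi(\Lambda)$, \eqref{sizes} gives
\[
\tau_lw_l\lesssim\de+\de^\theta L^{-d/2}\lesssim\mathcal R_1 .
\]
For $A$ large we get $\tau_lw_l\le R/2$, and then $b_l(R)\le1\wedge2\sigma_l/r_l$. These degrees contribute at most $4\mathcal R_0(\ep)^2$ to the sum in \eqref{critical}.

If $\gamma_l>1$, then $\rho_l>1$, and the right side of \eqref{bl} is at most $C\zeta\rho_l^C/\Phi(\Lambda)$. We have $\log\rho_l\le C\gamma_l$ and $\log(1/\Phi(\Lambda))\le C\sqrt\Lambda$. Together with $b_l(R)\le1$, this gives
\[
b_l(R)\le C\exp(-x/\gamma_l),\qquad x=(\Lambda-C\sqrt\Lambda)_+ .
\]
Since $\Phi(1\vee x)\asymp\Phi(\Lambda)$, \eqref{sum} bounds the contribution of these degrees by $C\de^{2\theta}\Phi(\Lambda)^2$. The constants do not depend on $A$. For $A$ large, the whole sum is thus at most $R^2$.

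\emph{Lower bound.} We always have $b_l(R)\ge1\wedge\sigma_l/r_l$, so $\mathcal R\ge\mathcal R_0(\ep)$. Next, $b_l(R)=1$ when $R\le\tau_lw_l$. Taking a fixed $l$ with $w_l>0$ gives $\mathcal R\ge w_l(1\wedge\tau_l)\gtrsim\de$.

Finally let $R\le\de^\theta$, and let $l$ be regular with $\gamma_l\ge2$. By \eqref{sizes}, the right side of \eqref{bl} is at least $cb\,\zeta\rho_l^{-C}$. As $\zeta\ge e^{-\Lambda}$, it follows that
\[
b_l(R)\ge c\exp\Big(-\frac\Lambda{\gamma_l-1}\Big)\ge c\exp\Big(-\frac\Lambda{\gamma_\kappa(c\rho_l)}\Big).
\]
By \eqref{sum}, $\sum_lw_l^2b_l(R)^2\ge c\de^{2\theta}\Phi(\Lambda)^2$ for every $R\le\de^\theta$. Since $\Phi$ is bounded on $[1,\infty)$, we conclude that $\mathcal R\gtrsim\de^\theta\Phi(\Lambda)$.
\end{proof}

\subsection{Proof of Theorem \ref{sup}}

\begin{proof}
For evaluation at any point, $u_l^2$ is proportional to $n_l$ and does not depend on the point. We have $\theta=(s-d/2)/\bar\nu\in(0,1)$. The lower bound follows from Theorem \ref{rates}, because $\Lambda\lesssim|\log\de|$.

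For the upper bound put $L_1=L|\log\de|^{1/\bar\nu}$. By \eqref{sizes}, $\theta<1$ and the condition on $\chi$, there is $\eta\in(0,1/\bar\nu)$ such that, for every fixed $A>0$,
\begin{equation}\label{margin}
\max_{l\ge AL}w_l+\max_{l\le L_1}\tau_lw_l+\Big(\sum_{l\le L_1}u_l^2\sigma_l^2\Big)^{1/2}\lesssim\de^{\theta+3\eta}.
\end{equation}
Choose $p\ge2$ with $L_1^{d/p}\lesssim\de^{-\eta}$, and put $\gamma_l=\gamma_\infty(C_0\rho_l)$. For $l\le L_1$, use the estimator of Part \ref{procedure} with
\[
b_l=\tau_l/n_l\quad\text{if }\gamma_l=1,\qquad b_l=\de^{\eta/\gamma_l}\quad\text{if }\gamma_l>1 .
\]
In the second case $l\gtrsim L$, so $\tau_l/n_l\lesssim|\log\de|L^{-3/2}=o(\de^\eta)$. Lemma \ref{upper} thus applies in both cases. For $l>L_1$, put $\widehat f^l=0$ and $b_l=1$.

By the addition formula and the Cauchy--Schwarz inequality,
\[
\|\E\widehat f-f\|_\infty\lesssim\Big(\sum_lw_l^2b_l^2\Big)^{1/2}\lesssim\Big(\frac\de{|\log\de|}\Big)^\theta.
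\]
Here we used \eqref{margin} for the degrees with $\gamma_l=1$, and \eqref{sum} with $x=\eta|\log\de|$ for the other degrees up to $L_1$. The tail satisfies $\sum_{l>L_1}w_l^2\asymp L_1^{d-2s}$.

We have $b_l^{1-\gamma_l}\le\de^{-\eta}$ for all $l\le L_1$. So \eqref{MZ} and \eqref{margin} give
\[
[\widehat f(\omega)-\E\widehat f(\omega)]_p\lesssim\de^{\theta+2\eta},
\]
uniformly in $\omega$. The function $\widehat f-\E\widehat f$ is a spherical polynomial of degree at most $L_1$. For such polynomials, Nikolskii's inequality \cite{DX} states that $\|\cdot\|_\infty\le CL_1^{d/p}\|\cdot\|_{L^p(\Sph^d)}$. Therefore $\E\|\widehat f-\E\widehat f\|_\infty\lesssim\de^{\theta+\eta}$, which is negligible.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BJ} C.~Breunig and J.~Johannes. Adaptive estimation of functionals in nonparametric instrumental regression. \emph{Econometric Theory} 32, 2016.

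\bibitem{CH} L.~Cavalier and N.~Hengartner. Adaptive estimation for inverse problems with noisy operators. \emph{Inverse Problems} 21, 2005.

\bibitem{DX} F.~Dai and Y.~Xu. \emph{Approximation Theory and Harmonic Analysis on Spheres and Balls}. Springer, 2013.

\bibitem{DS} K.~Davidson and S.~Szarek. Local operator theory, random matrices and Banach spaces. In \emph{Handbook of the Geometry of Banach Spaces I}. North-Holland, 2001.

\bibitem{DHPV} S.~Delattre, M.~Hoffmann, D.~Picard and T.~Vareschi. Blockwise SVD with error in the operator and application to blind deconvolution. \emph{Electron. J. Stat.} 6, 2012.

\bibitem{DMS} S.~Demko, W.~Moss and P.~Smith. Decay rates for inverses of band matrices. \emph{Math. Comp.} 43, 1984.

\bibitem{D} D.~Donoho. Statistical estimation and optimal recovery. \emph{Ann. Statist.} 22, 1994.

\bibitem{EK} S.~Efromovich and V.~Koltchinskii. On inverse problems with unknown operators. \emph{IEEE Trans. Inform. Theory} 47, 2001.

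\bibitem{HHK} D.~Healy, H.~Hendriks and P.~Kim. Spherical deconvolution. \emph{J. Multivariate Anal.} 67, 1998.

\bibitem{HR} M.~Hoffmann and M.~Reiss. Nonlinear estimation for linear inverse problems with error in the operator. \emph{Ann. Statist.} 36, 2008.

\bibitem{IK} I.~Ibragimov and R.~Khasminskii. On nonparametric estimation of the value of a linear functional in Gaussian white noise. \emph{Theory Probab. Appl.} 29, 1985.

\bibitem{JVHW} J.~Jiao, K.~Venkat, Y.~Han and T.~Weissman. Minimax estimation of functionals of discrete distributions. \emph{IEEE Trans. Inform. Theory} 61, 2015.

\bibitem{KPP} G.~Kerkyacharian, T.~M.~Pham Ngoc and D.~Picard. Localized spherical deconvolution. \emph{Ann. Statist.} 39, 2011.

\bibitem{KK} P.~Kim and J.-Y.~Koo. Optimal spherical deconvolution. \emph{J. Multivariate Anal.} 80, 2002.

\bibitem{KV} W.~Kong and G.~Valiant. Estimating learnability in the sublinear data regime. \emph{Advances in Neural Information Processing Systems} 31, 2018.

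\bibitem{LNS} O.~Lepski, A.~Nemirovski and V.~Spokoiny. On estimation of the $L_r$ norm of a regression function. \emph{Probab. Theory Related Fields} 113, 1999.

\bibitem{P} G.~Pisier. Probabilistic methods in the geometry of Banach spaces. In \emph{Probability and Analysis}, Lecture Notes in Math. 1206. Springer, 1986.

\bibitem{RB} Y.~Ritov and P.~Bickel. Achieving information bounds in non and semiparametric models. \emph{Ann. Statist.} 18, 1990.

\bibitem{RLTV} J.~Robins, L.~Li, E.~Tchetgen and A.~van der Vaart. Higher order influence functions and minimax estimation of nonlinear functionals. \emph{IMS Collections} 2, 2008.

\bibitem{St} L.~Stefanski. Unbiased estimation of a nonlinear function of a normal mean with application to measurement error models. \emph{Comm. Statist. Theory Methods} 18, 1989.

\bibitem{V} T.~Vareschi. Application of second generation wavelets to blind spherical deconvolution. arXiv:1301.3289, 2013.

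\bibitem{WY} Y.~Wu and P.~Yang. Minimax rates of entropy estimation on large alphabets via best polynomial approximation. \emph{IEEE Trans. Inform. Theory} 62, 2016.

\end{thebibliography}

\end{document}
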